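\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
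\newcommand{\bfm}{{\mathbf{m}}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[Sign alternation in positive characteristic]{Sign alternation for restrictions of polynomial modules holds in every characteristic but two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30; Secondary 20C20, 20G05, 05E05, 17B01}

\keywords{Specht modules, polynomial representations, Brauer characters, plethysm, wreath products}

\begin{abstract}
Assaf and Speyer proved that, over $\mathbb{C}$, the expansion of a Specht module in restrictions of Schur modules alternates in sign by degree. We extend the alternation to modular representations. Let $W$ be any representation of $\mathfrak{S}_m$ in characteristic other than $2$. We show that the module induced to $\mathfrak{S}_t$ from $W \boxtimes \mathbf{1}$ expands with alternating signs in the simple $\mathrm{GL}_t$-modules of restricted highest weight. The same holds for wreath products with any finite group. The main step is to show that the Frobenius characteristic of the Brauer lift of $W$ is the character of an actual polynomial module. We also show that the alternation fails in characteristic $2$, that it fails for some simple modules with a long first row, and that it need not come from a natural resolution.
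\end{abstract}

\maketitle

\section{Overview of main results}

We study the restriction of polynomial representations of $\GL_t$ to the group $\Sym_t$ of permutation matrices, over an algebraically closed field $\kk$ of characteristic $p \geq 0$. Let $\Rep(G)$ be the Grothendieck ring of finite dimensional $\kk G$-modules. By a \newword{polynomial module} of degree $m$ we mean a homogeneous strict polynomial functor $F$ of degree $m$. It gives a $\GL_t$-module $F(\kk^t)$ for every $t$, and its character is a symmetric function. We write $\SS_\lambda$ for the Schur module, with character $s_\lambda$, and $\LL_\lambda$ for the simple module of highest weight $\lambda$, with character $l_\lambda$. We write $\Sp_\nu$ for the Specht module and, when $\nu$ is $p$-regular, $D^\nu$ for its simple head. The transpose of $\nu$ is $\nu^T$, and $\nu^{(t)} = (t-|\nu|,\nu_1,\nu_2,\ldots)$.

For $p=0$ and $t$ large, Assaf and Speyer \cite{AS} proved that
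\begin{equation}\label{e:AS}
[\Sp_{\nu^{(t)}}] = \sum_\lambda b_\lambda^\nu\, [\SS_\lambda(\kk^t)] \qquad \text{with} \qquad (-1)^{|\nu|-|\lambda|}\, b_\lambda^\nu \geq 0 .
\end{equation}
They deduced this from the same alternation for the modules
\[ M_W^t = \Ind_{\Sym_m \times \Sym_{t-m}}^{\Sym_t} (W \boxtimes \One), \]
where $W$ is a representation of $\Sym_m$. We set $M_W^t=0$ for $t<m$, and we note that $M_W^m = W$.

In positive characteristic, a polynomial module and its Frobenius twist have the same restriction to $\Sym_t$, so the $[\LL_\lambda(\kk^t)]$ are linearly dependent. Call $\lambda$ \newword{restricted} if $p=0$ or if $\lambda_i - \lambda_{i+1} < p$ for all $i$. Let $W$ be a $\kk\Sym_m$-module, and let $F$ be a polynomial module of degree $m$ with character $f$. We will see that there are unique integers $c_\lambda^W$ and $b_\lambda^F$, indexed by restricted partitions of size at most $m$, such that in $\Rep(\Sym_t)$
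\begin{align}
[M_W^t] &= \sum_\lambda c_\lambda^W\, [\LL_\lambda(\kk^t)] && \text{for all } t, \label{e:c}\\
\sum_{\nu} \langle f, s_{\nu^T}\rangle\, [\Sp_{\nu^{(t)}}] &= \sum_\lambda b_\lambda^F\, [\LL_\lambda(\kk^t)] && \text{for all } t \geq 2m. \label{e:b}
\end{align}
We prove that both expansions alternate.

\begin{theorem}\label{thm:main}
Suppose $p \neq 2$. For all $W$, $F$ and $\lambda$ as above,
\[ (-1)^{m-|\lambda|}\, c_\lambda^W \geq 0 \qquad \text{and} \qquad (-1)^{m-|\lambda|}\, b_\lambda^F \geq 0 . \]
\end{theorem}

Taking $p=0$ and $F = \SS_{\nu^T}$ gives \eqref{e:AS}. For odd $p$, reducing the formulas of \cite{AS} modulo $p$ proves the theorem when $[W]$ is a sum of classes of Specht modules, or when $f$ is Schur positive. In general a simple module is only a difference of such sums, and the signs compete. For example, let $p=5$ and $W = D^{(4,1)}$, so that $[W] = [\Sp_{(4,1)}]-[\Sp_{(5)}]$. By the tables in \cite{AS}, the Brauer character of $M_W^t$ is given by
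\[ (s_{41}-s_5) - (s_{31}+s_{22}+s_{211}) + 2(s_3+s_{21}) - 2(s_2+s_{11}) + s_1 . \]
The leading term equals $l_{311}-l_5$, and $\LL_{(5)}$ is the Frobenius twist of $\LL_{(1)}$. The term $-l_5$ has the wrong sign, and it is exactly cancelled by the term $s_1$, four degrees lower.

\subsection{Plethystic formulas}

Let $\ps_d$ denote the power sums and $\mob$ the M\"obius function. The degree $n$ part of the free Lie algebra has character $L_n = \frac1n \sum_{d \mid n} \mob(d)\, \ps_d^{n/d}$ over any field. Write $[\SS_\rho(\kk^t)] = \sum_\lambda d_{\rho\lambda} [\LL_\lambda(\kk^t)]$ in $\Rep(\Sym_t)$, with $\lambda$ restricted. The signs of the $c_\lambda^W$ are explained by projective modules.

\begin{theorem}\label{thm:plethysm}
Suppose $p \neq 2$, and let $\lambda$ be restricted. The degree $m$ part of
\[ \omega \sum_\rho d_{\rho\lambda}\, s_{\rho^T}[L_1+L_2+L_3+\cdots] \]
is the Frobenius characteristic of the ordinary character of a projective $\kk\Sym_m$-module $Q_\lambda$, and $c_\lambda^W = (-1)^{m-|\lambda|} \dim \Hom_{\Sym_m}(Q_\lambda,W)$.
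\end{theorem}

Our main tool is a positivity property of Brauer characters. Let $\phi$ be the Brauer character of $W$, and let $g_{p'}$ be the $p$-regular part of $g \in \Sym_m$. The \newword{Brauer lift} of $W$ is the virtual character $g \mapsto \phi(g_{p'})$. Its Frobenius characteristic need not be Schur positive, but it is positive in the larger cone spanned by the $l_\lambda$.

\begin{theorem}\label{thm:lift}
For every $p$ and every $\kk\Sym_m$-module $W$, the Frobenius characteristic of the Brauer lift of $W$ is the character of a polynomial module of degree $m$.
\end{theorem}

\subsection{Wreath products}

Let $\Gamma$ be a finite group with simple modules $V_1 = \One, V_2, \ldots, V_r$, and put $\Gamma_t = \Gamma \wr \Sym_t$. For a $\Gamma$-module $A$, the direct sum $A^t$ is a $\Gamma_t$-module. For a tuple of partitions $\bla = (\lambda^1,\ldots,\lambda^r)$ of total size $|\bla|$, set
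\[ \LL_\bla^t = \LL_{\lambda^1}(V_1^t) \otimes \cdots \otimes \LL_{\lambda^r}(V_r^t) . \]
This is a $\Gamma_t$-module by restriction from $\prod_i \GL(V_i^t)$. We call $\bla$ restricted if each $\lambda^i$ is. Let $\bfm = (m_1,\ldots,m_r)$ have sum $m$, and let $W$ be a module for $\Sym_\bfm = \prod_i \Sym_{m_i}$. Define
\[ M_W^t = \Ind_{(\Gamma^m \rtimes \Sym_\bfm) \times \Gamma_{t-m}}^{\Gamma_t} \bigl( (V_1^{\otimes m_1} \otimes \cdots \otimes V_r^{\otimes m_r} \otimes W) \boxtimes \One \bigr), \]
again zero for $t<m$. As $\bfm$ runs over tuples with sum $m$ and $W$ over simple modules, the $M_W^m$ are the distinct simple $\Gamma_m$-modules \cite[\S4.3]{JK}. If $W$ is simple and $m_1=0$, then $M_W^t$ is simple for every $t \geq m$.

\begin{theorem}\label{thm:wreath}
Let $\Gamma$ be any finite group and $W$ any $\kk\Sym_\bfm$-module.
\begin{enumerate}
\item For every $p$, there are non-negative integers $n_\bla$, indexed by all tuples with $|\bla| \leq m$, such that $[M_W^t] = \sum_\bla (-1)^{m-|\bla|} n_\bla [\LL_\bla^t]$ for all $t$.
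\item For every $p$, there are unique integers $c_\bla^W$, indexed by restricted tuples with $|\bla| \leq m$, such that $[M_W^t] = \sum_\bla c_\bla^W [\LL_\bla^t]$ for all $t$.
\item If $p \neq 2$, then $c_\bla^W = (-1)^{m-|\bla|} \dim \Hom_{\Sym_\bfm}(Q_\bla,W)$ for projective $\kk\Sym_\bfm$-modules $Q_\bla$ that do not depend on $W$.
\end{enumerate}
\end{theorem}

In characteristic zero we can also remove the hypothesis that $t$ is large. Put $\|\bnu\| = |\bnu| + \nu^1_1$, where $\nu^1_1$ is the first part of $\nu^1$. The irreducible representations of $\Gamma_t$ are then the modules $\Sp_{\bnu^{(t)}}$ with $\|\bnu\| \leq t$. Here $\bnu^{(t)}$ is obtained by adding a first row of length $t-|\bnu|$ to $\nu^1$.

\begin{theorem}\label{thm:allt}
Let $p=0$. For every $\Gamma$ and every $t$, the classes $[\LL_\bla^t]$ with $\|\bla\| \leq t$ form a $\mathbb{Z}$-basis of $\Rep(\Gamma_t)$. The coefficient of $[\LL_\bla^t]$ in $[\Sp_{\bnu^{(t)}}]$ is zero or has sign $(-1)^{|\bnu|-|\bla|}$.
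\end{theorem}

\subsection{Limits of the alternation}

The most literal modular version of \eqref{e:AS} would assert alternation for every simple module $D^{\nu^{(t)}}$. This is false for every prime, and Theorem~\ref{thm:main} should be read as its replacement. Two other natural strengthenings are false as well.

\begin{theorem}\label{thm:limits}
Let $\Gamma$ be trivial.
\begin{enumerate}
\item Let $p>0$, $t \geq 9$ and $t \equiv 1 \pmod{p^2}$. The coefficients of $[\LL_{(1)}(\kk^t)]$ and $[\LL_\emptyset(\kk^t)]$ have opposite signs in $[D^{(t-1,1)}]$ and are both negative in $[D^{(t-2,2)}]$. So the signs for the $D^{\nu^{(t)}}$ obey no rule of the form $\varepsilon(\nu)\varepsilon'(\lambda)$.
\item Let $p=2$. The integer $(-1)^m c_{(1,1,1)}^{\kk\Sym_m}$ is positive for infinitely many $m$ and negative for infinitely many $m$.
\item Let $p \geq 5$ and $W = D^{(p-1,1)}$. There are no polynomial modules $F_j$ of degree $j$ that fit into exact sequences
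\[ 0 \to F_0(\kk^t) \to F_1(\kk^t) \to \cdots \to F_p(\kk^t) \to M_W^t \to 0 \]
natural with respect to partially defined maps between the sets $\{1,\ldots,t\}$.
\end{enumerate}
\end{theorem}

\subsection{Earlier work}

The symmetric functions $\sum_\lambda b_\lambda^\nu s_\lambda$ were introduced independently by Orellana and Zabrocki \cite{OZ}. Those attached to the irreducible characters of the rook monoid, which are the characters of the $M_W^t$, are studied in \cite{OWZ}. Ryba \cite{Ry1,Ry2} lifted the formulas of \cite{AS} to resolutions in characteristic zero and evaluated them for all $t$. Theorem~\ref{thm:limits}(3) shows that natural resolutions of this kind cannot account for Theorem~\ref{thm:main}. For wreath products in characteristic zero, Harman \cite{Ha} found generators of the representation ring, and Ryba \cite{Ry3} gave a generating function for the stable irreducibles. The stable signs in Theorem~\ref{thm:allt} are a routine extension of \cite{AS}; the point of that theorem is the basis for each $t$.

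Our proofs borrow from the theory of modular Lie powers. Splitting tensor powers by natural coalgebra endomorphisms, or by idempotents of the descent algebra, is an established method \cite{SW,ES,Lim}. In Section~\ref{sec:lift} we apply it to several copies of the tensor algebra at once. For trivial $\Gamma$, Lemma~\ref{lem:R} also follows from the decomposition theorem of Bryant and Schocker \cite{BS}. The use of eigenspaces of the cyclic shift in its proof is taken from Bryant and Johnson \cite{BJ}.

\section{Background on modular characters}

Let $\cQ = \{1,p,p^2,\ldots\}$, and let $\cN$ be the set of positive integers not divisible by $p$. When $p=0$ we take $\cQ=\{1\}$, and Brauer characters are ordinary characters. Every positive integer is uniquely a product $nq$ with $n \in \cN$ and $q \in \cQ$. If $q>1$, then $qL_q = \ps_1^q - \ps_p^{q/p}$. A telescoping sum therefore gives
\begin{equation}\label{e:telescope}
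\ps_1^q = \sum_{q_1q_2=q} q_1\, \ps_{q_2}[L_{q_1}] \qquad (q \in \cQ).
\end{equation}

We use symmetric functions in alphabets $Z=(Z_1,\ldots,Z_r)$, with complex coefficients, completed with respect to total degree. Plethysm $\ps_d[\,\cdot\,]$ is the $\mathbb{C}$-algebra map $\ps_e(Z_i) \mapsto \ps_{de}(Z_i)$. Negating all the power sums takes a homogeneous $U$ of degree $m$ to $U(-Z) = (-1)^m \omega U$.

A projective $\kk\Sym_\bfm$-module $Q$ lifts to characteristic zero, so it has a Frobenius characteristic $\ch Q$. Call $U$ \newword{projective} if each of its multihomogeneous components has this form. Let $\bZ_1,\ldots,\bZ_r$ be vector spaces of large dimension. Then $\ch Q$ is the character of the $\prod_i \GL(\bZ_i)$-module $(\bigotimes_i \bZ_i^{\otimes m_i}) \otimes_{\Sym_\bfm} Q$. Since the tensor space has endomorphism algebra $\kk\Sym_\bfm$, these modules are exactly the direct summands of sums of copies of the tensor space. It follows that sums, products and plethysms of projective functions are projective. Tensoring with the sign shows that $\omega$ also preserves projectivity.

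For a $\kk\Sym_\bfm$-module $W$, define a linear functional $\langle W, \cdot \rangle$ as follows. Its value on $\prod_i \ps_{\rho^i}(Z_i)$ is the Brauer character of $W$ at cycle type $(\rho^1,\ldots,\rho^r)$ if this is a $p$-regular class of $\Sym_\bfm$, and is zero otherwise. By the orthogonality relations for Brauer characters,
\begin{equation}\label{e:pairing}
\langle W, \ch Q \rangle = \dim \Hom_{\Sym_\bfm}(Q,W) .
\end{equation}

An element $w \in \Gamma_t$ has a list of cycles $(d,\gamma)$, where $d$ is the length and $\gamma \in \Gamma$ is the cycle product. It is $p$-regular exactly when every $d$ lies in $\cN$ and every $\gamma$ is $p$-regular. From now on $w$ and $\gamma$ denote $p$-regular elements. Write $\chi_A$ for the Brauer character of a $\Gamma$-module $A$, and $X_A(w)$ for the multiset of complex lifts of the eigenvalues of $w$ on $A^t$. Then
\begin{equation}\label{e:power}
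\ps_e(X_A(w)) = \sum_{(d,\gamma),\ d \mid e} d\, \chi_A(\gamma^{e/d}) .
\end{equation}
For $p>0$, let $A'$ be the Frobenius twist of $A$, so that $\chi_{A'}(\gamma) = \chi_A(\gamma^p)$. Since every $d$ is prime to $p$, we get
\begin{equation}\label{e:twist}
\ps_{pe}(X_A(w)) = \ps_e(X_{A'}(w)) .
\end{equation}
Write $l_\bla(w) = \prod_i l_{\lambda^i}(X_{V_i}(w))$ for the Brauer character of $\LL_\bla^t$.

\begin{lemma}\label{lem:straighten}
Let $A_1,\ldots,A_k$ be $\Gamma$-modules and let $\kappa^1,\ldots,\kappa^k$ be partitions of total size $j$. Then $\prod_a l_{\kappa^a}(X_{A_a}(w))$ can be written in each of the following ways, with non-negative integer coefficients independent of $t$ and $w$:
\begin{enumerate}
\item as a combination of the $l_\bla(w)$ with $|\bla|=j$;
\item as a combination of the $l_\bla(w)$ with $\bla$ restricted and $|\bla| \leq j$, where moreover $|\bla| \equiv j \pmod 2$ if $p \neq 2$.
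\end{enumerate}
\end{lemma}

\begin{proof}
We may replace each $A_a$ by the direct sum of its composition factors. Then $\bigotimes_a \LL_{\kappa^a}(A_a^t)$ is a polynomial functor of total degree $j$ in $V_1^t,\ldots,V_r^t$. Taking its composition factors gives (1), which is the same as (2) if $p=0$.

Let $p>0$, and suppose some $\lambda^i$ is not restricted. Write $\lambda^i = \kappa + p\kappa'$ with $\kappa$ restricted and $\kappa' \neq \emptyset$. Steinberg's tensor product theorem \cite[II.3.17]{Jan} says that $l_{\lambda^i} = l_\kappa \cdot l_{\kappa'}[\ps_p]$. By \eqref{e:twist},
\[ l_{\lambda^i}(X_{V_i}(w)) = l_\kappa(X_{V_i}(w))\, l_{\kappa'}(X_{V_i'}(w)). \]
So $l_\bla(w)$ is a product of the given form whose total size is smaller by $(p-1)|\kappa'|$. Now (2) follows by induction on $j$.
\end{proof}

Finally, put $Y(\gamma) = \sum_i \chi_{V_i}(\gamma)\, \ps_1(Z_i)$ and
\[ K(w;Z) = \prod_{(d,\gamma)} \bigl( 1 + \ps_d[Y(\gamma)] \bigr), \]
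where the product is over the cycles of $w$. The induced character formula for $M_W^t$ is a sum over tuples of disjoint $w$-stable subsets of $\{1,\ldots,t\}$ of sizes $m_1,\ldots,m_r$. Each cycle $(d,\gamma)$ placed in the $i$th subset contributes the factor $\chi_{V_i}(\gamma)$. Hence
\begin{equation}\label{e:charM}
\text{the Brauer character of $M_W^t$ at $w$ is } \langle W, K(w;Z) \rangle .
\end{equation}

\section{Expansion of the Brauer lift in the basis $l_\lambda$}\label{sec:lift}

In this section $X$ and $Z$ are single alphabets. Define
\[ \cB(X,Z) = \exp \sum_{n \in \cN} \sum_{q \in \cQ} \frac{1}{nq}\, \ps_{nq}(X)\, \ps_n(Z)^q , \]
and define $\Phi_\kappa$, homogeneous of degree $|\kappa|$, by $\cB(X,Z) = \sum_\kappa l_\kappa(X)\, \Phi_\kappa(Z)$. The sum is over all partitions.

\begin{proposition}\label{prop:kernel}
Every $\Phi_\kappa$ is projective.
\end{proposition}

\begin{proof}
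For $p=0$ this is the Cauchy identity, so assume $p>0$. Fix $m \geq 1$, an integer $N \geq m$, and a vector space $\bZ$ of dimension at least $m$. Let $T$ be the tensor algebra on $\bZ$, and let $\Lie = \bigoplus_d \Lie_d$ be the free Lie algebra on $\bZ$, so that $T$ is the enveloping algebra of $\Lie$. Filter $T$ by the spans of products of at most $j$ elements of $\Lie$. By the Poincar\'e--Birkhoff--Witt theorem, $\gr T$ is the symmetric algebra $S(\Lie)$, as a bialgebra with $\Lie$ primitive and as a $\GL(\bZ)$-module. We will construct operators on $T^{\otimes N}$ that induce an action of $N \times N$ matrices on $\gr T^{\otimes N} = S(\Lie \otimes \kk^N)$.

First choose $a_1,\ldots,a_k \in \kk$ such that, for $1 \leq d \leq m$,
\begin{equation}\label{e:scalars}
\sum_h a_h^d = \begin{cases} 1 & \text{if } d \in \cQ, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
It is enough to arrange this for $d \in \cN$, since the power sum of degree $pd$ is the $p$th power of the one of degree $d$. Start with $a_1=1$, and run through the $d \in \cN$ with $1<d \leq m$ in increasing order. Adjoining the $d$ roots of $x^d-a$ adds $da$ to the $d$th power sum and leaves the earlier ones unchanged. So a suitable $a$ makes the $d$th power sum zero.

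For $a \in \kk$, let $\delta_a$ be the endomorphism of $T$ that multiplies $\bZ^{\otimes d}$ by $a^d$. For an $N \times N$ matrix $g$ over $\kk$, define $\Theta_g : T^{\otimes N} \to T^{\otimes N}$ in three steps. Comultiply the $j$th factor into $Nk$ factors, labelled $(i,j,h)$ with $i \leq N$ and $h \leq k$. Apply $\delta_{g_{ij}a_h}$ to the factor labelled $(i,j,h)$. Then multiply the factors with first label $i$, in a fixed order, to form the $i$th factor of the output.

Each step preserves the degree in $\bZ$, respects the filtration, and commutes with $\GL(\bZ)$. Since $S(\Lie)$ is commutative, $\gr \Theta_g$ is an algebra endomorphism of $S(\Lie \otimes \kk^N)$. On generators it is
\begin{equation}\label{e:grTheta}
x \otimes \mathbf{e}_j \longmapsto \Bigl( \sum_h a_h^d \Bigr) \sum_i g_{ij}^d\; x \otimes \mathbf{e}_i \qquad (x \in \Lie_d).
\end{equation}

Let $P$ be the part of $T^{\otimes N}$ of degree $m$ in $\bZ$. It is a direct sum of copies of $\bZ^{\otimes m}$. Write $\gr P = P' \oplus P''$, where $P'$ is spanned by the monomials that involve only the $\Lie_q$ with $q \in \cQ$, and $P''$ by the remaining monomials. By \eqref{e:scalars} and \eqref{e:grTheta}, every $\gr \Theta_g$ vanishes on $P''$. On $P'$, the map $g \mapsto \gr \Theta_g$ is the polynomial representation given by the degree $m$ part of
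\[ S \Bigl( \bigoplus_{q \in \cQ} \Lie_q \otimes (\kk^N)^{[q]} \Bigr), \]
where $g$ acts on $(\kk^N)^{[q]}$ by the matrix $(g_{ij}^q)$. As a $\GL_N \times \GL(\bZ)$-module, this symmetric algebra has character
\[ \exp \sum_{e \geq 1} \sum_{q_1 \in \cQ} \frac1e\, \ps_{eq_1}(X)\, \ps_e[L_{q_1}(Z)] . \]
In the exponent, the coefficient of $\ps_{nq}(X)$ is $\sum_{q_1q_2=q} \frac{1}{nq_2} \ps_{nq_2}[L_{q_1}]$. By \eqref{e:telescope} it equals $\frac{1}{nq} \ps_n(Z)^q$. So the character is $\cB(X,Z)$.

Let $E$ be the unital algebra of endomorphisms of $P$ generated by the $\Theta_g$. It acts on $\gr P$, and its image in $\mathrm{End}(P')$ is the span of the matrix action. Thus the $\LL_\kappa(\kk^N)$ occurring in $P'$ are pairwise non-isomorphic simple $E$-modules. None of them occurs in $P''$, since $\Theta_{\mathrm{Id}}$ acts as the identity on $P'$ and as zero on $P''$.

If $|\kappa|=m$ and $\LL_\kappa(\kk^N)$ does not occur in $P'$, then $\Phi_\kappa=0$. Otherwise, let $e_\kappa \in E$ be a primitive idempotent belonging to this simple module. Each $\GL(\bZ)$-weight space $P_\alpha$ is an $E$-module with the same composition factors as $P'_\alpha \oplus P''_\alpha$, so
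\[ \dim e_\kappa P_\alpha = [P'_\alpha : \LL_\kappa(\kk^N)] . \]
Therefore $e_\kappa P$ has character $\Phi_\kappa$. It is a direct summand of the $\GL(\bZ)$-module $P$, so $\Phi_\kappa$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The $p$-regular part of an $nq$-cycle is a product of $q$ disjoint $n$-cycles. So the degree $m$ part of $\cB(X,Z)$ is $\frac{1}{m!} \sum_{g \in \Sym_m} \ps_g(X)\, \ps_{g_{p'}}(Z)$, where $\ps_g$ is the power sum indexed by the cycle type of $g$. Pairing with $W$ in the variables $Z$ shows that the Frobenius characteristic of the Brauer lift is $\sum_\kappa \langle W,\Phi_\kappa \rangle\, l_\kappa(X)$. The coefficients are non-negative integers by Proposition~\ref{prop:kernel} and \eqref{e:pairing}.
\end{proof}

\section{Factorization of the character of $M_W^t$}

We next write $K(w;-Z)$ as a product of plethystic substitutions into $\cB$. Call a family of pairs $(A_s,U_s)$ \newword{admissible} if each $A_s$ is a $\Gamma$-module, each $U_s$ is projective and homogeneous of positive degree, and finitely many $U_s$ occur in each degree. Put $Y_d(\gamma) = \ps_d[Y(\gamma^d)]$ and
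\begin{equation}\label{e:R}
R(\gamma) = -\sum_{d \in \cN} \frac{\mob(d)}{d} \log \bigl(1-Y_d(\gamma)\bigr) = \sum_{n \in \cN} \sum_{q \in \cQ} \frac{1}{nq} \sum_{d \mid n} \mob(d)\, Y_d(\gamma)^{nq/d} .
\end{equation}

\begin{lemma}\label{lem:R}
There is an admissible family such that, for all $\gamma$,
\[ R(\gamma) = \sum_s \sum_{q \in \cQ} \frac1q\, \chi_{A_s}(\gamma^q)\, U_s^q . \]
\end{lemma}

\begin{proof}
Fix $n \in \cN$. Let $C_n$ be cyclic of order $n$, and let $G = C_n \times \Gamma$ act on $(\bigoplus_i V_i \otimes \bZ_i)^{\otimes n}$, with $C_n$ rotating the factors. This action commutes with $\prod_i \GL(\bZ_i)$. If $\sigma \in C_n$ has order $d$, then the Brauer character at $(\sigma,\gamma)$, graded by weights, is
\[ y(\sigma,\gamma) = Y_d(\gamma)^{n/d} . \]
Write $y = \sum_\theta \theta \cdot u_\theta$, where $\theta$ runs over the irreducible Brauer characters of $G$. Then $u_\theta$ is the character of the image of a primitive idempotent of $\kk G$ belonging to $\theta$. So $u_\theta$ is projective of degree $n$.

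Let $E_\theta$ be the simple module with character $\theta$. For a multidegree $\alpha = (\alpha_\theta)$ with $|\alpha| \in \cQ$, let $B_\alpha$ be the component of multidegree $\alpha$ in the free Lie algebra on $\bigoplus_\theta E_\theta$. It is a $G$-module, and we denote its Brauer character by $\beta_\alpha$. Take $g=(\sigma,\gamma)$ and indeterminates $x_\theta$. Evaluate \eqref{e:telescope} on the alphabet of all products $\xi x_\theta$, where $\xi$ runs over the lifted eigenvalues of $g$ on $E_\theta$. This gives
\[ \Bigl( \sum_\theta \theta(g) x_\theta \Bigr)^q = \sum_{q_1q_2=q} q_1 \sum_{|\alpha|=q_1} \beta_\alpha(g^{q_2})\, x^{q_2\alpha} . \]
Substitute $x_\theta = u_\theta$, write $u^\alpha = \prod_\theta u_\theta^{\alpha_\theta}$, divide by $q$, and sum over $q$. We obtain
\begin{equation}\label{e:witt}
\sum_{q \in \cQ} \frac1q\, y(\sigma,\gamma)^q = \sum_{q \in \cQ} \frac1q \sum_\alpha \beta_\alpha(\sigma^q,\gamma^q)\, (u^\alpha)^q .
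\end{equation}

For $q \in \cQ$, the automorphism $(\sigma,\gamma) \mapsto (\sigma^q,\gamma)$ of $G$ fixes $y$. It therefore permutes the $\theta$ without changing $u_\theta$, and so it permutes the modules $B_\alpha$ without changing $u^\alpha$. Hence we may replace $\beta_\alpha(\sigma^q,\gamma^q)$ by $\beta_\alpha(\sigma,\gamma^q)$ in \eqref{e:witt}.

Let $\zeta$ be a faithful linear character of $C_n$, and let $A_\alpha$ be the $\zeta$-eigenspace of $B_\alpha$, which is a $\Gamma$-module. Multiply \eqref{e:witt} by $\zeta(\sigma)^{-1}/n$ and sum over $\sigma$. The sum of $\zeta(\sigma)^{-1}$ over the elements of order $d$ is $\mob(d)$, so
\[ \sum_{q \in \cQ} \frac{1}{nq} \sum_{d \mid n} \mob(d)\, Y_d(\gamma)^{nq/d} = \sum_\alpha \sum_{q \in \cQ} \frac1q\, \chi_{A_\alpha}(\gamma^q)\, (u^\alpha)^q . \]
The function $u^\alpha$ is projective of degree $n|\alpha|$. Summing over $n \in \cN$ proves the lemma.
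\end{proof}

We write $\cB(X,U) = \sum_\kappa l_\kappa(X)\, \Phi_\kappa[U]$ for the result of replacing $\ps_n(Z)$ by $\ps_n[U]$.

\begin{proposition}\label{prop:factor}
There is an admissible family such that, for all $t$ and all $w \in \Gamma_t$,
\[ K(w;-Z) = \prod_s \cB\bigl(X_{A_s}(w), -U_s\bigr) . \]
If $p \neq 2$, we may take the family of Lemma~\ref{lem:R}.
\end{proposition}

\begin{proof}
We have $\ps_n[Y_d(\gamma^n)] = Y_{nd}(\gamma)$. M\"obius inversion over $\cN$ in \eqref{e:R}, followed by Lemma~\ref{lem:R}, gives
\[ -\log\bigl(1-Y(\gamma)\bigr) = \sum_{n \in \cN} \frac1n\, \ps_n[R(\gamma^n)] = \sum_s \sum_{n,q} \frac{1}{nq}\, \chi_{A_s}(\gamma^{nq})\, \ps_n[U_s]^q . \]
Apply $\ps_d[\,\cdot\,]$ and sum over the cycles $(d,\gamma)$ of $w$. Each $d$ lies in $\cN$, so after renaming $nd$ as $n$ we get
\[ -\log K(w;-Z) = \sum_s \sum_{n,q} \frac{1}{nq}\, \ps_n[U_s]^q \sum_{(d,\gamma),\ d \mid nq} d\, \chi_{A_s}(\gamma^{nq/d}) . \]
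By \eqref{e:power}, this says that $K(w;-Z) = \prod_s \cB(X_{A_s}(w),U_s)^{-1}$.

If $p \neq 2$, then every $q$ is odd. So $\cB(X,U)^{-1} = \cB(X,-U)$, and we are done. If $p=2$, then the definition of $\cB$ and \eqref{e:twist} give
\[ \cB(X_A(w),U)\, \cB(X_A(w),-U) = \cB(X_{A'}(w),U^2). \]
Iterating,
\[ \cB(X_A(w),U)^{-1} = \cB(X_A(w),-U)\, \cB(X_{A'}(w),-U^2)\, \cB(X_{A''}(w),-U^4) \cdots . \]
The family obtained by expanding each factor in this way is again admissible.
\end{proof}

\section{Expansion of $M_W^t$ in the basis $\LL_\bla^t$}

We can now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
Each factor in Proposition~\ref{prop:factor} expands as
\[ \cB(X,-U) = \sum_\kappa (-1)^{|\kappa|}\, l_\kappa(X)\, (\omega\Phi_\kappa)[U] . \]
By Proposition~\ref{prop:kernel}, the function $(\omega\Phi_\kappa)[U]$ is projective, and its degree is at least $|\kappa|$. Multiply the factors together and apply Lemma~\ref{lem:straighten}(1). We obtain
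\begin{equation}\label{e:Psi}
K(w;-Z) = \sum_\bla (-1)^{|\bla|}\, l_\bla(w)\, \Psi_\bla ,
\end{equation}
where $\Psi_\bla$ is projective, is independent of $t$ and $w$, and has no terms of degree less than $|\bla|$. In degree $m$ we have $K(w;Z) = (-1)^m \omega K(w;-Z)$. So \eqref{e:charM} gives
\[ [M_W^t] = \sum_{|\bla| \leq m} (-1)^{m-|\bla|}\, \langle W, \omega\Psi_\bla \rangle\, [\LL_\bla^t] . \]
By \eqref{e:pairing}, this proves (1). Lemma~\ref{lem:straighten}(2) now gives existence in (2). Uniqueness is Lemma~\ref{lem:indep} below.

Suppose $p \neq 2$. Then Lemma~\ref{lem:straighten}(2) preserves the parity of the degree. So \eqref{e:Psi} also holds with the sum over restricted $\bla$ only, for some other projective functions $\Psi_\bla$. Let $Q_\bla$ be a projective module whose characteristic is the part of this $\omega\Psi_\bla$ of multidegree $\bfm$. Then (3) follows from \eqref{e:pairing}.
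\end{proof}

\begin{lemma}\label{lem:indep}
If $t \geq 3n+3$, then the classes $[\LL_\bla^t]$ with $\bla$ restricted and $|\bla| \leq n$ are linearly independent.
\end{lemma}

\begin{proof}
Consider the sequences $([M_W^u])_{0 \leq u \leq n}$, where $W$ is a simple $\Sym_\bfm$-module and $m \leq n$. They are linearly independent, because $M_W^u=0$ for $u<m$ and the $M_W^m$ are distinct simple modules. By the existence statement just proved, they lie in the span of the sequences $([\LL_\bla^u])_{0 \leq u \leq n}$ with $\bla$ restricted and $|\bla| \leq n$. The two families have the same size, since transposition matches $p$-regular partitions with restricted ones. So the second family is also independent.

It remains to see that a relation in $\Rep(\Gamma_t)$ implies the same relation in $\Rep(\Gamma_u)$ for each $u \leq n$. Since $t-u \geq 2n+3$, it is a sum of one or two elements of $\cN$ greater than $n$. Indeed, if $t-u \notin \cN$, take one summand in $\{n+1,n+2\} \cap \cN$. Adjoining cycles of these lengths, with trivial cycle product, takes a $p$-regular element of $\Gamma_u$ to one of $\Gamma_t$. By \eqref{e:power}, this does not change the value of $l_\bla$ for $|\bla| \leq n$.
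\end{proof}

Taking $\Gamma$ trivial proves \eqref{e:c} and the first inequality of Theorem~\ref{thm:main}.

When $p=0$ the factorization can be made explicit. Lemma~\ref{lem:R} gives $R(\gamma) = \sum_i \chi_{V_i}(\gamma)\, G_i$, where $G_i = \sum_s [A_s:V_i]\, U_s$ is Schur positive. By \eqref{e:R}, the part of $G_i$ of degree one is $\ps_1(Z_i)$. In this case $\cB$ is the Cauchy kernel, so Proposition~\ref{prop:factor} becomes
\begin{equation}\label{e:char0}
K(w;-Z) = \sum_\bla (-1)^{|\bla|} \prod_i s_{\lambda^i}(X_{V_i}(w))\; s_{(\lambda^i)^T}[G_i] .
\end{equation}
For trivial $\Gamma$ we have $G_1 = L_1+L_2+\cdots$, and we recover the formula of \cite{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:plethysm}]
For trivial $\Gamma$, the identity \eqref{e:char0} holds for all permutations, and in particular for the $p$-regular ones. Rewrite each Schur function $s_\rho$ in it as $\sum_\lambda d_{\rho\lambda} l_\lambda$. By Lemma~\ref{lem:straighten}, $d_{\rho\lambda}=0$ unless $|\rho| \equiv |\lambda| \pmod 2$. Comparing with the restricted form of \eqref{e:Psi}, and using Lemma~\ref{lem:indep}, we find that $\Psi_\lambda = \sum_\rho d_{\rho\lambda}\, s_{\rho^T}[L_1+L_2+\cdots]$.
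\end{proof}

\section{Transition between Specht modules and $M_W^t$}

We now add a long first row, following \cite[\S2]{AS}. Expanding the Jacobi--Trudi determinant along its first row gives $s_{(a,\nu)} = \sum_j (-1)^j h_{a+j}\, e_j^\perp s_\nu$ for $a \geq \nu_1$. So for $p=0$ and $t \geq \|\bnu\|$,
\begin{equation}\label{e:strip}
[\Sp_{\bnu^{(t)}}] = \sum_\bmu (-1)^{|\bnu|-|\bmu|}\, [M_{\Sp_\bmu}^t] .
\end{equation}
Here $\Sp_\bmu = \Sp_{\mu^1} \boxtimes \cdots \boxtimes \Sp_{\mu^r}$, and the sum is over the $\bmu$ such that $\nu^1/\mu^1$ is a vertical strip and $\mu^i=\nu^i$ for $i>1$. For trivial $\Gamma$, reduction modulo $p$ shows that \eqref{e:strip} holds in every characteristic.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $F_j(\bZ)$ be the part of $F(\bZ \oplus \kk)$ of degree $j$ in the summand $\kk$. It is a polynomial module of degree $m-j$ with character $h_j^\perp f$. Let $W_j$ be its weight space of weight $(1^{m-j})$, tensored with the sign representation of $\Sym_{m-j}$. Passing to this weight space is exact and takes Schur modules to Specht modules \cite[\S6.3]{Gr}. Hence
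\[ [W_j] = \sum_\mu \langle h_j^\perp f, s_{\mu^T} \rangle\, [\Sp_\mu] . \]
Since $\omega h_j^\perp f = e_j^\perp \omega f$, equation \eqref{e:strip} shows that the left side of \eqref{e:b} is $\sum_j (-1)^j [M_{W_j}^t]$. So \eqref{e:b} holds with $b_\lambda^F = \sum_j (-1)^j c_\lambda^{W_j}$, and these coefficients are unique by Lemma~\ref{lem:indep}. For $p \neq 2$, every term of this sum is zero or has sign $(-1)^{m-|\lambda|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allt}]
By \eqref{e:charM} and \eqref{e:char0},
\[ c_\bla^{\Sp_\bmu} = (-1)^{|\bmu|-|\bla|} \Bigl\langle \prod_i s_{(\mu^i)^T}(Z_i),\ \prod_i s_{(\lambda^i)^T}[G_i] \Bigr\rangle . \]
We claim that this vanishes unless $\|\bla\| \leq \|\bmu\|$. Suppose it is nonzero, and set all but $\mu^1_1$ of the variables in $Z_1$ to zero. This does not kill $s_{(\mu^1)^T}(Z_1)$. So the Schur positive function $\prod_i s_{(\lambda^i)^T}[G_i]$ still has a monomial of degree $|\bmu|$.

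Such a monomial comes from a tuple of semistandard tableaux of shapes $(\lambda^i)^T$, whose entries are the monomials of $G_i$ listed with multiplicity. The first column of the first tableau has $\lambda^1_1$ distinct entries, and at most $\mu^1_1$ of them have degree one. Hence $|\bmu| \geq |\bla| + \lambda^1_1 - \mu^1_1$, which is the claim.

Every $\bmu$ in \eqref{e:strip} has $\|\bmu\| \leq \|\bnu\| \leq t$. So every irreducible is an integer combination of the $[\LL_\bla^t]$ with $\|\bla\| \leq t$, with the stated signs. The number of these classes equals the rank of $\Rep(\Gamma_t)$, so they form a basis.
\end{proof}

\section{Failure of stronger forms of alternation}

We prove the three parts of Theorem~\ref{thm:limits} in turn. Throughout, $\Gamma$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
For these $t$, James's decomposition numbers for two-row partitions \cite[Theorem 24.15]{Ja} give $\Sp_{(t-1,1)} = D^{(t-1,1)}$ and $[\Sp_{(t-2,2)}] = [D^{(t-2,2)}] + [\One]$. Counting fixed points and fixed pairs gives $[\Sp_{(t-2,2)}] = [\SS_{(2)}(\kk^t)] - 2[\kk^t]$. Thus
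\[ [D^{(t-1,1)}] = [\kk^t] - [\One], \qquad [D^{(t-2,2)}] = [\SS_{(2)}(\kk^t)] - 2[\kk^t] - [\One] . \]
For odd $p$ we have $\SS_{(2)} = \LL_{(2)}$, and for $p=2$ we have $[\SS_{(2)}(\kk^t)] = [\LL_{(1,1)}(\kk^t)] + [\kk^t]$. The resulting expansions are unique by Lemma~\ref{lem:indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
Let $J$ be the ideal of symmetric functions generated by the $\ps_{2e}-\ps_e$. By Steinberg's theorem, every symmetric function is congruent modulo $J$ to a combination of restricted $l_\lambda$. The ideal $J$ vanishes on the eigenvalues of permutations of odd order. For $W=\kk\Sym_m$, the character of $M_W^t$ is given by $f_m = \ps_1(\ps_1-1)\cdots(\ps_1-m+1)$. So by uniqueness, $f_m \equiv \sum_\lambda c_\lambda^W l_\lambda$ modulo $J$.

Let $\eta = e^{2\pi i/3}$ and $\xi = e^{2\pi i/7}$, and define
\[ \tau(f) = \tfrac{1}{21} f(1,1,1) + \tfrac23 f(1,\eta,\eta^2) + \tfrac17 f(\xi,\xi^2,\xi^4) + \tfrac17 f(\xi^3,\xi^5,\xi^6) - f(0,0,0) . \]
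Each of these alphabets is stable under squaring, so $\tau$ kills $J$. In three variables, the nonzero restricted $l_\lambda$ are $1$, $e_1$, $e_2$, $e_1e_2-e_3$ and their products with $e_3$. Put $\alpha = \xi+\xi^2+\xi^4 = (-1+i\sqrt7)/2$. On the first four alphabets, $e_3$ is $1$, and the values of $e_1$, $e_2$ and $e_1e_2-e_3$ are
\[ (3,0,\alpha,\bar\alpha), \qquad (3,0,\bar\alpha,\alpha), \qquad (8,-1,1,1) . \]
It follows that $\tau(l_{(1,1,1)})=1$ and that $\tau(l_\lambda)=0$ for every other restricted $\lambda$. For $m \geq 4$ we conclude that
\[ (-1)^m c_{(1,1,1)}^W = (-1)^m \tau(f_m) = \frac27 \operatorname{Re} \prod_{j=0}^{m-1} (j-\alpha) . \]
The argument of $j-\alpha$ is $-\arctan\bigl(\sqrt7/(2j+1)\bigr)$. These angles tend to zero and their sum diverges, so the real part takes each sign infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(3)]
We work with functors from finite sets and partially defined maps to vector spaces. Let $I(S)$ be the vector space with basis $S$, and regard a polynomial module $F$ as the functor $F \circ I$. The functor $M_W$ is obtained from $I^{\otimes p} \otimes_{\Sym_p} W$ by killing the tuples with a repeated entry.

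The functor represented by a $j$-element set is $(\kk \oplus I)^{\otimes j}$, so $I^{\otimes j}$ is projective. This representable functor has $j$ summands equal to $I$, and its maps to $I$ form a space of dimension $j$. Hence $\Hom(I^{\otimes j},I)=0$ for $j \neq 1$.

We first show that $\Ext^i(M_{W'},I)=0$ for every $\Sym_p$-module $W'$ and every $i<p-1$. By dimension shifting, it is enough to treat $W' = \kk\Sym_p$. For a set partition $\pi$ of $\{1,\ldots,p\}$ with $j$ blocks, let $I_\pi \cong I^{\otimes j}$ be spanned by the tuples that are constant on blocks. Let $O_\pi$ be the corresponding component of the Orlik--Solomon algebra of the braid arrangement, placed in homological degree $p-j$. The Orlik--Solomon differential and the inclusions among the $I_\pi$ make $\bigoplus_\pi O_\pi \otimes I_\pi$ a complex. Evaluated on a set, it splits as a direct sum over tuples. A tuple with a repeated entry contributes the Orlik--Solomon complex of a nonempty central arrangement, which is exact \cite[Lemma 3.13]{OT}. So we have a projective resolution of $M_{\kk\Sym_p}$ in which $I$ appears only in homological degree $p-1$. The vanishing follows.

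Now suppose that the exact sequence exists. For $j<p$, the module $F_j$ is a summand of a sum of copies of $I^{\otimes j}$. So $F_{p-1},F_{p-2},\ldots$ form a projective resolution of $N = \ker(F_p \to M_W)$, and $\Ext^i(N,I)=0$ for $i<p-2$. Since $p \geq 5$, we obtain
\begin{equation}\label{e:vanish}
\Ext^i(F_p,I)=0 \qquad \text{for } i \leq 2 .
\end{equation}

Next we identify $F_p$. Evaluate the sequence on $\{1,\ldots,p\}$ and apply the idempotent $\prod_i (1-\epsilon_i)$, where $\epsilon_i$ is the identity map made undefined at $i$. This shows that the weight space of $F_p$ of weight $(1^p)$ is $W$. Put $H(W') = I^{\otimes p} \otimes_{\Sym_p} W'$. There is then a map of polynomial modules $H(W) \to F_p$ that is an isomorphism on this weight space. All composition factors of its kernel and cokernel are $\LL_{(p)}$, the only simple module of degree $p$ without the weight $(1^p)$ \cite[\S\S6.2, 6.4]{Gr}. As a functor on sets, $\LL_{(p)}$ is $I$. The kernel is zero because $H(W)$ vanishes on a one-element set, where its value is the space of coinvariants of $W$. The cokernel is zero by \eqref{e:vanish} with $i=0$. So $F_p \cong H(W)$.

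Choose an exact sequence $0 \to W' \to Q \to W \to 0$ with $Q$ free, and let $N'$ be the image of $H(W') \to H(Q)$. A non-constant $p$-tuple has a stabilizer of order prime to $p$, so only the constant tuples contribute to $\mathrm{Tor}_1^{\Sym_p}(I^{\otimes p},W)$. We get an exact sequence
\[ 0 \to I \otimes H_1(\Sym_p,W) \to H(W') \to N' \to 0 . \]
Here $H_1(\Sym_p,W) \neq 0$, because $W$ is self-dual and $\kk^p/\One$ is a non-split extension of $\One$ by $W$. Also $\Hom(H(W'),I)=0$, because $H(W')$ is a quotient of a sum of copies of $I^{\otimes p}$. Hence $\Ext^1(N',I) \neq 0$. Since $H(Q)$ is projective, $\Ext^2(F_p,I) \cong \Ext^1(N',I)$. This contradicts \eqref{e:vanish}.
\end{proof}

\end{document}
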